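\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ainf}{\mathbf{A}_\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Qq}{\mathbb{Q}(q)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wb}{w_\bullet}

\title{A uniform proof of the stability of $\imath$canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Watanabe proved that the $\imath$canonical bases of irreducible finite type of real rank $1$ are stable, by examining eight families separately, one of them by computer.
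  We give a short proof which needs no classification.
  Its main step is an induction on weights that bounds a $\Ui$-invariant linear form on a crystal lattice.
  The proof uses no assumption on the type or the real rank, so it also establishes the stability conjecture of Bao and Wang for all admissible pairs.
\end{abstract}

\section{Introduction}
Let $\U$ be the quantum group of a symmetrizable Kac-Moody algebra, $X^+$ its set of dominant weights, and $V(\pm\lambda)$ the irreducible integrable module of highest weight $\lambda$ or lowest weight $-\lambda$.
Lusztig \cite[Chapter 25]{Lus10} obtained the canonical basis of the modified quantum group from the natural maps
$$
V(-\lambda-\nu) \otimes V(\mu+\nu) \rightarrow V(-\lambda) \otimes V(\mu).
$$
These maps are \emph{based}: they send canonical basis elements to canonical basis elements or to $0$, and their kernels are spanned by canonical basis elements.

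Let $\Ui \subset \U$ be the $\imath$quantum group of an admissible pair $(I_\bullet,\tau)$ with parameters $\varsigma_i,\kappa_i$.
Bao and Wang \cite{BW18}, \cite{BW21} constructed $\imath$canonical bases of certain submodules $V(\wb\lambda,\mu) \subset V(\lambda) \otimes V(\mu)$, together with $\Ui$-module homomorphisms
$$
\pi^\imath_{\lambda,\mu,\nu}: V(\wb(\lambda+\tau\nu),\mu+\nu) \rightarrow V(\wb\lambda,\mu).
$$
These homomorphisms can fail to be based.
Bao and Wang conjectured that they are all based for a suitable choice of parameters \cite[Remark 6.18]{BW18}; in that case the $\imath$canonical bases are called \emph{stable}.

Watanabe proved the conjecture for certain quasi-split types in \cite{W21}, using $\imath$crystals, and for the irreducible finite types of real rank $1$ in \cite[Theorem 4.6.2]{W23}.
The latter proof factors $\pi^\imath_{\lambda,\mu,\nu}$ as
\begin{align}\label{eq: factorization}
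  V(\wb(\lambda+\tau\nu),\mu+\nu) \xrightarrow{\ f\ } V(\sigma) \otimes V(\wb\lambda,\mu) \xrightarrow{g \otimes \mathrm{id}} V(\wb\lambda,\mu),
\end{align}
where $\sigma := \nu+\wb\tau\nu$, the map $f$ is $\U$-linear, and $g$ is a $\Ui$-invariant linear form.
It shows that $f$ is based by a double induction over filtrations of based modules, and that $g$ is based by producing an invariant vector in each of the eight types, with computer assistance in type FII.
Building on this, Watanabe \cite{W24} reached all locally finite types by a reduction to real rank $1$.
Meereboer \cite{Mee25} extended the result on $g$ to nontrivial characters by the same strategy.

In this paper, we give a simpler proof of \cite[Theorem 4.6.2]{W23}.
We show that the $\imath$canonical bases are stable whenever $\kappa_i = 0$ for all $i$ and $\varsigma_i \in \pm q^{\Z_{\geq 0}}$ for all non-split vertices $i$ (Theorem \ref{thm: main}).
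The parameters of \cite{W23} are of this form.
So is some choice of parameters for every admissible pair, and hence the conjecture holds in general.
To our knowledge, this is new beyond locally finite type.

The factorization \eqref{eq: factorization} and the idea of studying $g$ at $q = \infty$ are Watanabe's.
We change the treatment of both factors.
For $f$, we determine only its behavior at $q = \infty$, which can be read off from the highest weight elements.
For $g$, we compute no invariant vector.
Instead, we prove by induction on weights that
$$
g(F_i \cL(\sigma)) \subset q_i^{-1} \Ainf
$$
for each non-split vertex $i$, where $\cL(\sigma)$ is the crystal lattice and $\Ainf$ is the ring of rational functions regular at $q = \infty$.
The invariance of $g$ trades $F_i$ for $E_{\tau(i)}$, and $\mathfrak{sl}_2$-theory trades $E_{\tau(i)}$ for $F_{\tau(i)}$ at a higher weight.
By the constraint that the bar-involution imposes on the parameters, the scalars produced along the way multiply to $\pm\varsigma_{\tau(i)}^{-1}$, so the induction closes.

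Besides standard facts on crystal and canonical bases, we use only the constructions of Bao and Wang listed in Theorem \ref{thm: BW}.
They hold also for parameters for which stability fails.
No result of \cite{W21}, \cite{W23}, or \cite{W24} is used.

Section \ref{sec: qg} contains three elementary lemmas on crystal lattices.
In Section \ref{sec: iqg}, we recall the $\imath$canonical bases and construct \eqref{eq: factorization}.
In Section \ref{sec: stability}, we prove the estimate for $g$ and the stability theorem.

\section{Quantum group}\label{sec: qg}
In this section, we fix notation and prove the lemmas which do not involve $\Ui$.

\subsection{Quantum group}
Let $(a_{i,j})_{i,j \in I}$ be a generalized Cartan matrix, symmetrized by positive integers $d_i$.
Fix a root datum $(Y,X,\langle,\rangle)$ with linearly independent simple coroots $h_i \in Y$ and linearly independent simple roots $\alpha_i \in X$.
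Set $(\alpha_i,\xi) := d_i \langle h_i,\xi \rangle$ for $\xi \in X$, and extend this linearly in the first variable.
This pairing is invariant under the Weyl group, and is symmetric on the root lattice.
We write $\xi \leq \xi'$ if $\xi'-\xi \in \sum_i \Z_{\geq 0}\alpha_i$.

Let $\U$ be the quantum group over $\Qq$ with generators $E_i,F_i,K_h$, in the conventions of \cite{Lus10}.
Set $q_i := q^{d_i}$ and $K_i := K_{d_ih_i}$, so that $K_i$ acts on vectors of weight $\xi$ by $q^{(\alpha_i,\xi)}$.
The comultiplication satisfies
$$
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \quad \Delta(F_i) = 1 \otimes F_i + F_i \otimes K_i^{-1}.
$$
We write $[a]_i$ for the quantum integers and $E_i^{(k)},F_i^{(k)}$ for the divided powers.
Note that
$$
[a]_i \in q_i^{a-1} \Ainf^\times \quad \text{ for } a \geq 1.
$$
Set $\A := \Z[q,q^{-1}]$, and let ${}_\A\U^\pm$ and ${}_\A\dot{\U}$ be the usual integral forms.

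Let $T_i$ be Lusztig's operator $T''_{i,1}$, both on $\U$ and on integrable modules, and $T_w$ the product along a reduced expression of $w$.
We have $T_w(xv) = T_w(x)T_w(v)$ \cite[37.1.2]{Lus10}.
If $u$ is a weight vector with $E_iu = 0$ and $\langle h_i,\operatorname{wt} u \rangle = a$, then by \cite[5.2.1]{Lus10},
\begin{align}\label{eq: T on hw}
  T_i u = (-q_i)^a F_i^{(a)} u.
\end{align}

Fix a subset $I_\bullet \subset I$ of finite type, and set $I_\circ := I \setminus I_\bullet$.
Let $\U_\bullet$, $Q_\bullet$, and $\wb$ be its quantum group, root lattice, and longest Weyl group element.
Let $2\rho_\bullet$ and $2\rho_\bullet^\vee$ be the sums of its positive roots and positive coroots.

\subsection{Crystal}
All $\U$-modules below are finite tensor products of modules $V(\lambda)$ with $\lambda \in X^+$, or submodules of these.
They are completely reducible.
Crystal bases $(\cL,\cB)$ are taken at $q = \infty$, and we use their basic properties from \cite{Kas91}.
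We say that $v \in \cL$ \emph{lifts} $b \in \cB$ if $b = v+q^{-1}\cL$.
Each element of $\cB$ is obtained by applying Kashiwara operators $\tilde{F}_i$ to a \emph{highest weight element}, that is, one killed by all $\tilde{E}_i$.
The weights of these elements are the highest weights of the irreducible summands.
With our comultiplication, if $b_1 \otimes b_2$ is a highest weight element, then so is $b_2$.

Let $M,N$ have crystal bases $(\cL_M,\cB_M)$, $(\cL_N,\cB_N)$.
We call a linear map $f: M \rightarrow N$ \emph{based at $q = \infty$} if $f(\cL_M) \subset \cL_N$, and the induced map $f_\infty$ sends $\cB_M$ to $\cB_N \sqcup \{0\}$ and is injective on $\{ b \in \cB_M \mid f_\infty(b) \neq 0 \}$.
This property is preserved by composition.

\begin{lem}\label{lem: criterion}
  Let $f: M \rightarrow N$ be a $\U$-module homomorphism.
  Suppose that each highest weight element $b \in \cB_M$ is lifted by a weight vector $u_b$ such that $f(u_b)$ is $0$ or lifts an element of $\cB_N$, and that the elements of $\cB_N$ so obtained are distinct.
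  Then, $f$ is based at $q = \infty$.
\end{lem}

\begin{proof}
  Each element of $\cB_M$ has a lift of the form $\tilde{F}_{i_1} \cdots \tilde{F}_{i_r} u_b$, and these lifts span $\cL_M$ by Nakayama's lemma.
  Since $f$ commutes with the Kashiwara operators, we obtain $f(\cL_M) \subset \cL_N$ and $f_\infty(\cB_M) \subset \cB_N \sqcup \{0\}$.

  If $f_\infty(b) \neq 0$ and $\tilde{E}_ib \neq 0$, then $f_\infty(\tilde{E}_ib) \neq 0$, because $b = \tilde{F}_i\tilde{E}_ib$.
  Hence, when $f_\infty(b) = f_\infty(b') \neq 0$, a sequence of $\tilde{E}_i$'s raising this element to a highest weight element raises $b$ and $b'$ to highest weight elements with the same nonzero image.
  These coincide by assumption, and so $b = b'$.
\end{proof}

\subsection{Irreducible module $V(\lambda)$}
Let $(\cL(\lambda),\cB(\lambda))$ be the crystal base of $V(\lambda)$.
Let $v_{w\lambda}$ be the canonical basis element of extremal weight $w\lambda$, and $b_\lambda \in \cB(\lambda)$ the class of $v_\lambda$.
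In this subsection, we abbreviate $V := V(\lambda)$ and $\cL := \cL(\lambda)$.

For each $i \in I$, the lattice $\cL$ is spanned by its \emph{$i$-string vectors}, by which we mean the nonzero vectors $F_i^{(k)}u$ with $k \geq 0$ and $u \in \cL \cap \operatorname{Ker} E_i$ a weight vector.
For $\xi \neq \lambda$, we have $\cL_\xi = \sum_i \tilde{F}_i \cL_{\xi+\alpha_i}$.
Thus, $\cL_\xi$ is spanned by $i$-string vectors with $k \geq 1$, where $i$ ranges over $I$.
If $F_i^{(k+1)}u$ is an $i$-string vector and $n := \langle h_i,\operatorname{wt} F_i^{(k)}u \rangle$, then
\begin{align}\label{eq: sl2}
  E_i F_i^{(k+1)}u = [n+k]_i F_i^{(k)}u, \quad n+k \geq 1.
\end{align}

\begin{lem}\label{lem: E}
  For each $i \in I$ and $\xi \in X$, we have
  $$
  E_i \cL_{\xi-\alpha_i} \subset q^{(\alpha_i,\xi)} \left( F_i \cL_{\xi+\alpha_i} + q_i^{-1}\cL_\xi \right).
  $$
\end{lem}

\begin{proof}
  It suffices to consider an $i$-string vector $F_i^{(k+1)}u$ of weight $\xi-\alpha_i$ with $k \geq 0$.
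  Then $n = \langle h_i,\xi \rangle$ in \eqref{eq: sl2}.
  For $k = 0$, the right-hand side of \eqref{eq: sl2} is $[n]_iu \in q_i^{n-1}\cL_\xi$.
  For $k \geq 1$, it is $\frac{[n+k]_i}{[k]_i} F_i F_i^{(k-1)}u \in q_i^n F_i\cL_{\xi+\alpha_i}$.
\end{proof}

\begin{lem}\label{lem: T}
  For each $\eta \in X$, we have
  $$
  T_{\wb}^{-1} \cL_\eta \subset q^{(2\rho_\bullet,\eta)} \cL_{\wb\eta} + \sum_{j \in I_\bullet} F_j V.
  $$
\end{lem}

\begin{proof}
  The $\U_\bullet$-module $\bigoplus_{\xi \in \eta+Q_\bullet} V_\xi$ is finite-dimensional.
  By \cite[Theorem 3]{Kas91}, together with its lattice it is a direct sum of irreducible $\U_\bullet$-modules with their standard lattices.
  So we may work in one summand, with highest weight vector $u$ of weight $\zeta$.
  If $\wb\eta \neq \zeta$, then its vectors of weight $\wb\eta$ lie in $\sum_{j \in I_\bullet} F_jV$, and we are done.

  Let $\wb\eta = \zeta$.
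  Take a reduced expression $\wb = s_{j_1} \cdots s_{j_r}$, and set $a_k := \langle h_{j_k}, s_{j_{k+1}} \cdots s_{j_r}\zeta \rangle$.
  The lattice in weight $\eta$ is spanned by $u' := F_{j_1}^{(a_1)} \cdots F_{j_r}^{(a_r)}u$.
  Since $\sum_k d_{j_k}a_k = (2\rho_\bullet,\zeta) = -(2\rho_\bullet,\eta)$, repeated use of \eqref{eq: T on hw} gives $T_{\wb}u = \pm q^{-(2\rho_\bullet,\eta)}u'$.
  Hence, $T_{\wb}^{-1}u' = \pm q^{(2\rho_\bullet,\eta)}u$.
\end{proof}

\section{$\imath$Quantum group}\label{sec: iqg}
In this section, we recall the constructions of Bao and Wang, and factor $\pi^\imath_{\lambda,\mu,\nu}$ through a $\U$-module homomorphism which is based at $q = \infty$.

\subsection{Admissible pair and $\imath$quantum group}
Let $(I_\bullet,\tau)$ be an admissible pair \cite[Definition 2.3]{Kol14}.
Thus, $\tau$ is an involution of $I$ preserving the $a_{i,j}$ and $d_i$, we have $\wb\alpha_j = -\alpha_{\tau(j)}$ for $j \in I_\bullet$, and $\langle 2\rho_\bullet^\vee,\alpha_i \rangle$ is even for $i = \tau(i) \in I_\circ$.
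As in \cite{BW21}, we assume that $\tau$ extends to compatible involutions of $X$ and $Y$.
Set
$$
Y^\imath := \{ h \in Y \mid h+\wb\tau h = 0 \}, \quad X^\imath := X/\{ \xi+\wb\tau\xi \mid \xi \in X \},
$$
and write $\bar{\xi}$ for the class of $\xi \in X$.
We call $i \in I_\circ$ \emph{split} if $\tau(i) = i$ and $a_{i,j} = 0$ for all $j \in I_\bullet$, and \emph{non-split} otherwise.

For $i \in I_\circ$, set
$$
c_i := -(\alpha_i, 2\rho_\bullet+\wb\alpha_{\tau(i)}).
$$
We take $\kappa_i = 0$ and $\varsigma_i \in \pm q^\Z$.
The constraints on the parameters in \cite{BW21} and \cite{W23} then read
\begin{align}\label{eq: parameters}
  \varsigma_i\varsigma_{\tau(i)} = (-1)^{\langle 2\rho_\bullet^\vee,\alpha_i \rangle} q^{c_i}, \qquad \varsigma_i = \varsigma_{\tau(i)} \ \text{ if } (\alpha_i,\wb\alpha_{\tau(i)}) = 0.
\end{align}
In particular, $\varsigma_i = \pm q_i^{-1}$ for split $i$.
The $\imath$quantum group $\Ui$ is generated by $\U_\bullet$, the $K_h$ with $h \in Y^\imath$, and
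$$
B_i := F_i + \varsigma_i T_{\wb}(E_{\tau(i)})K_i^{-1} \quad (i \in I_\circ).
$$
It satisfies $\Delta(\Ui) \subset \Ui \otimes \U$, and has a bar-involution $x \mapsto \bar{x}$ \cite[Corollary 4.2]{Kol22}.
We regard $\Qq = V(0)$ as the trivial $\Ui$-module; each $B_i$ acts on it by $0$.

In Section \ref{sec: stability}, we will assume that
\begin{align}\label{eq: condition}
  \varsigma_i \in \pm q^{\Z_{\geq 0}} \quad \text{ for all non-split } i \in I_\circ.
\end{align}

\begin{ex}\label{ex: rank one}
  For the irreducible finite types of real rank $1$, the parameters in \cite[Theorem 4.6.2]{W23} are $\kappa_i = 0$ and the following $\varsigma_i$, where $n = |I|$.
  $$
  \begin{array}{c|c|c|c|c|c|c|c}
    \text{AI} & \text{AII} & \text{AIII} & \text{AIV} & \text{BII} & \text{CII} & \text{DII} & \text{FII} \\ \hline
    q^{-1} & q & 1,\ 1 & 1,\ (-1)^nq^{n-1} & q^{2n-3} & q^{n-1} & q^{n-2} & q^5
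  \end{array}
  $$
  The only negative exponent occurs in type AI, whose vertex is split.
  So \eqref{eq: condition} holds in all these cases.
\end{ex}

\subsection{Based module $V(\wb\lambda,\mu)$}
For $\lambda,\mu \in X^+$, set
$$
V(\wb\lambda,\mu) := \U(v_{\wb\lambda} \otimes v_\mu) \subset V(\lambda) \otimes V(\mu).
$$
If $M$ is a module of this form, we write $v_M$ for the displayed generator.
Let $\dot{\U}^\imath = \bigoplus_{\zeta \in X^\imath} \dot{\U}^\imath 1_\zeta$ be the modified $\imath$quantum group.
Its integral form ${}_\A\dot{\U}^\imath$ consists of the elements whose action preserves ${}_\A\dot{\U}$.

\begin{thm}[{\cite{BW21}}]\label{thm: BW}
  Let $\lambda,\mu,\nu \in X^+$ and $M = V(\wb\lambda,\mu)$.
  \begin{enumerate}
    \item\label{item: based} $M$ is spanned by a subset of the canonical basis of $V(\lambda) \otimes V(\mu)$, and the $\A$-span of this subset is ${}_\A M = {}_\A\dot{\U}v_M$.
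    In particular, $M$ has a crystal base $(\cL_M,\cB_M)$ with $\cL_M = M \cap (\cL(\lambda) \otimes \cL(\mu))$ and $\cB_M \subset \cB(\lambda) \otimes \cB(\mu)$.
    \item\label{item: icb} $M$ has an involution $\psi^\imath$ with $\psi^\imath(xv_M) = \bar{x}v_M$ for $x \in \Ui$, and $\psi^\imath(qv) = q^{-1}\psi^\imath(v)$ for $v \in M$.
    There are $\psi^\imath$-invariant lifts $G^\imath(b)$ of the elements $b \in \cB_M$ which form both an $\A$-basis of ${}_\A M$ and an $\Ainf$-basis of $\cL_M$.
    This is the $\imath$canonical basis of $M$.
    \item\label{item: idp} For $i \in I$, $k \geq 1$, and $\xi \in X$, there is an element $B^{(k)}_{i,\bar{\xi}} \in {}_\A\dot{\U}^\imath$ such that
    $$
    B^{(k)}_{i,\bar{\xi}} 1_\xi \in F_i^{(k)}1_\xi + \sum_{a < k} F_i^{(a)} \, {}_\A\U^+ 1_\xi.
    $$
    \item\label{item: pi} There is a unique $\Ui$-module homomorphism
    $$
    \pi^\imath_{\lambda,\mu,\nu}: V(\wb(\lambda+\tau\nu),\mu+\nu) \rightarrow V(\wb\lambda,\mu)
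    $$
    which sends $v_{\wb(\lambda+\tau\nu)} \otimes v_{\mu+\nu}$ to $v_{\wb\lambda} \otimes v_\mu$.
  \end{enumerate}
\end{thm}

In \cite{BW21}, these are Theorem 2.2, Theorems 6.12 and 6.13, Theorem 5.1, and Proposition 7.1 (2), respectively.
The formula for ${}_\A M$ holds because the proof of Theorem 2.2 there realizes $M$ as the image of a based homomorphism from some $V(-\lambda') \otimes V(\mu')$ with $v_{-\lambda'} \otimes v_{\mu'} \mapsto v_M$ (see \cite[25.2.1]{Lus10}).
The restriction on the Cartan matrix in \cite{BW21} serves only to provide the bar-involution.
It is vacuous in finite type, and is removed in general by \cite{Kol22}.

Set $M^0 := \U_\bullet v_M$.
This is a finite-dimensional $\U_\bullet$-module with weights in $\lambda+\mu+Q_\bullet$.
Since all weights of $M$ are $\leq \lambda+\mu$, we have
\begin{align}\label{eq: top}
  E_iM^0 = 0 \quad \text{ for all } i \in I_\circ.
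\end{align}
The next lemma is a standard consequence of Theorem \ref{thm: BW} (cf.\ \cite[Section 6.1]{BW21}).

\begin{lem}\label{lem: generation}
  We have ${}_\A M = {}_\A\dot{\U}^\imath v_M$, and hence $M = \Ui v_M$.
\end{lem}

\begin{proof}
  The inclusion $\supset$ is clear.
  We prove ${}_\A M_\xi \subset {}_\A\dot{\U}^\imath v_M$ by descending induction on $\xi$.
  By \eqref{eq: top}, we have ${}_\A M = {}_\A\U^- \, {}_\A\U_\bullet^+ v_M$.
  So ${}_\A M_\xi$ is spanned by vectors in ${}_\A\U_\bullet^+v_M \subset {}_\A\dot{\U}^\imath v_M$ and by vectors $F_i^{(k)}v$ with $k \geq 1$ and $v \in {}_\A M_\eta$, $\eta = \xi+k\alpha_i$.
  By Theorem \ref{thm: BW} \eqref{item: idp}, the latter differ from $B^{(k)}_{i,\bar{\eta}}v$ by integral vectors of weights $> \xi$.
  The induction hypothesis applies to these and to $v$.
\end{proof}

\subsection{Factorization}\label{subsec: factorization}
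Fix $\lambda,\mu,\nu \in X^+$, and set
$$
M := V(\wb(\lambda+\tau\nu),\mu+\nu), \quad N := V(\wb\lambda,\mu), \quad \pi := \pi^\imath_{\lambda,\mu,\nu}, \quad \sigma := \nu+\wb\tau\nu.
$$
Note that $\sigma = \operatorname{wt} v_M - \operatorname{wt} v_N$, and that $(\alpha_j,\sigma) = 0$ for all $j \in I_\bullet$.

\begin{lem}\label{lem: g}
  The weight $\sigma$ is dominant, and there is a $\Ui$-module homomorphism $g: V(\sigma) \rightarrow \Qq$ with $g(v_\sigma) = 1$.
\end{lem}

\begin{proof}
  Let $P := V(\wb\tau\nu,\nu)$.
  The map $\pi^\imath_{0,0,\nu}: P \rightarrow \Qq$ is nonzero on the completely reducible $\U_\bullet$-module $P^0$.
  So it takes the value $1$ on some $\U_\bullet$-invariant weight vector $u \in P^0$.
  The weight of $u$ lies in $\sigma+Q_\bullet$ and is orthogonal to $Q_\bullet$, so it equals $\sigma$.
  By \eqref{eq: top}, $u$ is a highest weight vector for $\U$.
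  Now restrict $\pi^\imath_{0,0,\nu}$ to $\U u \simeq V(\sigma)$.
\end{proof}

\begin{prop}\label{prop: f}
  There is a $\U$-module homomorphism $f: M \rightarrow V(\sigma) \otimes N$ which is based at $q = \infty$ and satisfies $\pi = (g \otimes \mathrm{id}) \circ f$.
\end{prop}

\begin{proof}
  The vector $v_\sigma$ is $\U_\bullet$-invariant.
  Hence, $v \mapsto v_\sigma \otimes \pi(v)$ is a weight-preserving $\U_\bullet$-module homomorphism $M^0 \rightarrow v_\sigma \otimes N^0$.
  Write $M^0 = \bigoplus_k \U_\bullet u_k$ with highest weight vectors $u_k$ for $\U_\bullet$.
  By \eqref{eq: top}, the $u_k$ and the $v_\sigma \otimes \pi(u_k)$ are killed by all $E_i$.
  The $u_k$ are linearly independent and generate $M$, so $M = \bigoplus_k \U u_k$.
  Thus, $u_k \mapsto v_\sigma \otimes \pi(u_k)$ defines a $\U$-module homomorphism $f$, and
  $$
  f(xv_M) = v_\sigma \otimes xv_N \quad \text{ for all } x \in \U_\bullet.
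  $$
  The map $g \otimes \mathrm{id}$ is $\Ui$-linear since $\Delta(\Ui) \subset \Ui \otimes \U$.
  As $(g \otimes \mathrm{id}) \circ f$ sends $v_M$ to $v_N$, it equals $\pi$.

  It remains to apply Lemma \ref{lem: criterion}.
  Let $\mathbf{B}_\bullet^+$ be the canonical basis of $\U_\bullet^+$.
  For any $\lambda' \in X^+$, the irreducible $\U_\bullet$-module $\U_\bullet v_{\lambda'}$ has lowest weight vector $v_{\wb\lambda'}$.
  Hence, the nonzero vectors $xv_{\wb\lambda'}$ with $x \in \mathbf{B}_\bullet^+$ are distinct, and they are exactly the canonical basis elements of $V(\lambda')$ with weight in $\lambda'+Q_\bullet$ \cite[14.4.11, 21.1.2]{Lus10}.

  Let $b \in \cB_M$ be a highest weight element.
  Then $b = b_1 \otimes b_{\mu+\nu}$, and $b$ has the weight of some $u_k$.
  So $\operatorname{wt} b_1 \in \lambda+\tau\nu+Q_\bullet$.
  Therefore, $b$ is lifted by
  $$
  u_b := x_bv_M = x_bv_{\wb(\lambda+\tau\nu)} \otimes v_{\mu+\nu}
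  $$
  for some $x_b \in \mathbf{B}_\bullet^+$, and distinct $b$ give distinct $x_b$.
  The vectors
  $$
  f(u_b) = v_\sigma \otimes x_bv_N = v_\sigma \otimes x_bv_{\wb\lambda} \otimes v_\mu
  $$
  are then $0$ or lift distinct elements of $\cB(\sigma) \otimes \cB_N$, as required.
\end{proof}

\section{Stability}\label{sec: stability}
In Subsections \ref{subsec: estimate} and \ref{subsec: main}, the admissible pair is arbitrary and the parameters satisfy \eqref{eq: condition}.

\subsection{The invariant form at $q = \infty$}\label{subsec: estimate}
The following proposition replaces the type-by-type analysis of \cite[Section 4]{W23}.

\begin{prop}\label{prop: estimate}
  Let $\sigma \in X^+$ and $\cL := \cL(\sigma)$.
  Let $g: V(\sigma) \rightarrow \Qq$ be a $\Ui$-module homomorphism with $g(v_\sigma) = 1$.
  Then, the following hold for all $\xi \in X$.
  \begin{enumerate}
    \item[(a)] $g(F_i\cL_{\xi+\alpha_i}) \subset q_i^{-1}\Ainf$ for all non-split $i \in I_\circ$.
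    \item[(b)] $g(\cL_\xi) \subset q^{-1}\Ainf$ if $\xi \neq \sigma$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $g$ is a $\U_\bullet$-module homomorphism to the trivial module, we have $g \circ F_j = 0$ for $j \in I_\bullet$, and $g \circ T_{\wb} = g$.
  Therefore, for $i \in I_\circ$ and $v \in V(\sigma)_\eta$, the equation $g(B_iv) = 0$ becomes
  \begin{align}\label{eq: invariance}
    g(F_iv) = -\varsigma_i q^{-(\alpha_i,\eta)} g(E_{\tau(i)} T_{\wb}^{-1}v).
  \end{align}

  We argue by descending induction on $\xi$.
  Both assertions are trivial unless $\xi < \sigma$ and $g(V(\sigma)_\xi) \neq 0$, so we assume this.
  Then $\xi$ vanishes on $Y^\imath$, which contains $h_j$ for $j \in I_\bullet$ and $h_i-\wb h_{\tau(i)}$ for $i \in I$.
  Hence,
  \begin{align}\label{eq: xi}
    (Q_\bullet,\xi) = 0, \quad \wb\xi = \xi, \quad (\alpha_i,\xi) = (\alpha_{\tau(i)},\xi).
  \end{align}
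  By (b) for higher weights and $g(v_\sigma) = 1$, we have $g(\cL_{\xi'}) \subset \Ainf$ for all $\xi' > \xi$.

  Let us prove (a).
  Set
  $$
  \eta := \xi+\alpha_i, \quad \xi' := \wb\eta+\alpha_{\tau(i)} = \xi+\wb\alpha_i+\alpha_{\tau(i)} > \xi.
  $$
  The form $g \circ E_{\tau(i)}$ vanishes on $F_jV(\sigma)$ for $j \in I_\bullet$, because $E_{\tau(i)}$ commutes with $F_j$.
  So \eqref{eq: invariance} and Lemma \ref{lem: T} give
  $$
  g(F_i\cL_\eta) \subset \varsigma_i q^{-(\alpha_i,\eta)+(2\rho_\bullet,\eta)} \, g(E_{\tau(i)}\cL_{\xi'-\alpha_{\tau(i)}}).
  $$
  The vertex $\tau(i)$ is non-split and $q_{\tau(i)} = q_i$.
  So Lemma \ref{lem: E} and the induction hypothesis at $\xi'$ give
  $$
  g(E_{\tau(i)}\cL_{\xi'-\alpha_{\tau(i)}}) \subset q^{(\alpha_{\tau(i)},\xi')} \left( g(F_{\tau(i)}\cL_{\xi'+\alpha_{\tau(i)}}) + q_i^{-1}g(\cL_{\xi'}) \right) \subset q^{(\alpha_{\tau(i)},\xi')} q_i^{-1}\Ainf.
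  $$
  By \eqref{eq: xi}, the three exponents add up to
  $$
  -(\alpha_i,\eta)+(2\rho_\bullet,\eta)+(\alpha_{\tau(i)},\xi') = (2\rho_\bullet,\alpha_i)+(\alpha_{\tau(i)},\wb\alpha_i) = -c_i.
  $$
  Finally, $\varsigma_iq^{-c_i} = \pm\varsigma_{\tau(i)}^{-1} \in \Ainf$ by \eqref{eq: parameters} and \eqref{eq: condition}.
  This proves (a).

  For (b), it suffices to evaluate $g$ on an $i$-string vector $F_i^{(k)}u \in \cL_\xi$ with $k \geq 1$.
  Set $v := F_i^{(k-1)}u \in \cL_{\xi+\alpha_i}$, so that $g(F_i^{(k)}u) = g(F_iv)/[k]_i$.
  This is $0$ if $i \in I_\bullet$, and lies in $q_i^{-1}\Ainf$ by (a) if $i$ is non-split.
  Let $i$ be split, and set $n := \langle h_i,\xi \rangle$.
  Then $B_i = F_i \pm q_i^{-1}E_iK_i^{-1}$, so $g(F_iv) = \mp q_i^{-n-3}g(E_iv)$.
  This is $0$ if $k = 1$.
  If $k \geq 2$, then \eqref{eq: sl2} gives
  $$
  g(F_i^{(k)}u) = \mp q_i^{-n-3} \frac{[n+k+2]_i}{[k]_i} \, g(F_i^{(k-2)}u) \in q_i^{-1}g(\cL_{\xi+2\alpha_i}) \subset q_i^{-1}\Ainf.
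  $$
  This proves (b).
\end{proof}

\subsection{Stability of $\imath$canonical bases}\label{subsec: main}
By Example \ref{ex: rank one}, the next theorem contains \cite[Theorem 4.6.2]{W23}.

\begin{thm}\label{thm: main}
  Assume \eqref{eq: condition}.
  For all $\lambda,\mu,\nu \in X^+$, exactly one $\Ui$-module homomorphism
  $$
  \pi^\imath_{\lambda,\mu,\nu}: V(\wb(\lambda+\tau\nu),\mu+\nu) \rightarrow V(\wb\lambda,\mu)
  $$
  sends $v_{\wb(\lambda+\tau\nu)} \otimes v_{\mu+\nu}$ to $v_{\wb\lambda} \otimes v_\mu$, and it is based with respect to the $\imath$canonical bases.
\end{thm}

\begin{proof}
  We keep the notation of Subsection \ref{subsec: factorization}, and show that $\pi$ is based.
  By Proposition \ref{prop: estimate} (b), the map $g \otimes \mathrm{id}: V(\sigma) \otimes N \rightarrow N$ preserves the crystal lattices and induces $b' \otimes b \mapsto \delta_{b',b_\sigma}b$.
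  So it is based at $q = \infty$.
  By Proposition \ref{prop: f}, the same holds for $\pi$.

  We have $\pi(xv_M) = xv_N$ for all $x \in \dot{\U}^\imath$.
  By Lemma \ref{lem: generation} and Theorem \ref{thm: BW} \eqref{item: icb}, it follows that $\pi({}_\A M) \subset {}_\A N$ and that $\pi$ commutes with $\psi^\imath$.
  Hence, for $b \in \cB_M$, the coefficients of $\pi(G^\imath(b))$ in the $\imath$canonical basis of $N$ are bar-invariant elements of $\A \cap \Ainf$.
  They are therefore constants, equal to their values at $q = \infty$.
  Thus,
  $$
  \pi(G^\imath(b)) = G^\imath(\pi_\infty(b)), \quad \text{ where } G^\imath(0) := 0.
  $$
  The nonzero $\pi_\infty(b)$ are distinct, so $\operatorname{Ker}\pi$ is spanned by the $G^\imath(b)$ with $\pi_\infty(b) = 0$.
\end{proof}

As in \cite[Corollary 4.6.3]{W23}, we can pass to the modified $\imath$quantum group.

\begin{cor}\label{cor: modified}
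  Assume \eqref{eq: condition}.
  For all $\lambda,\mu \in X^+$, the homomorphism
  $$
  \dot{\U}^\imath 1_{\overline{\wb\lambda+\mu}} \rightarrow V(\wb\lambda,\mu);\ x \mapsto x(v_{\wb\lambda} \otimes v_\mu)
  $$
  is based with respect to the $\imath$canonical bases.
\end{cor}

\begin{proof}
  Take finitely many $\imath$canonical basis elements of $\dot{\U}^\imath 1_{\overline{\wb\lambda+\mu}}$.
  By \cite[Theorem 7.2]{BW21}, for a suitable $\nu \in X^+$ they map to distinct $\imath$canonical basis elements of $V(\wb(\lambda+\tau\nu),\mu+\nu)$.
  By Theorem \ref{thm: main}, their nonzero images in $V(\wb\lambda,\mu)$ are distinct $\imath$canonical basis elements.
  The assertion follows.
\end{proof}

\begin{rem}
  Condition \eqref{eq: condition} cannot be dropped.
  In type AIV with $n = 2$, the parameters $\varsigma_1 = q^{-1}$, $\varsigma_2 = q^2$ satisfy \eqref{eq: parameters}.
  Take $\lambda = \mu = 0$ and let $\nu$ be the first fundamental weight.
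  Then $M = V(\sigma)$ is the adjoint module and $\pi = g$.
  The vector $F_2F_1v_\sigma$ lifts an element of $\cB(\sigma)$, while \eqref{eq: invariance} gives $g(F_2F_1v_\sigma) = -\varsigma_2q^{-2} = -1$.
  So $\pi$ is not based.
\end{rem}

\subsection{Other types}
This subsection is not needed for \cite[Theorem 4.6.2]{W23}.
With Theorem \ref{thm: main} and Corollary \ref{cor: modified}, the following lemma proves the stability conjecture for all admissible pairs.

\begin{lem}
  Every admissible pair has parameters satisfying \eqref{eq: parameters} and \eqref{eq: condition}.
\end{lem}

\begin{proof}
  The sign and the exponent in \eqref{eq: parameters} depend only on the $\tau$-orbit of $i \in I_\circ$, so we treat one orbit at a time.
  Write $\wb\alpha_{\tau(i)} = \alpha_{\tau(i)}+\gamma$ with $\gamma = \sum_{j \in I_\bullet} n_j\alpha_j$ and $n_j \geq 0$.
  Then
  $$
  c_i = -(\alpha_i,\alpha_{\tau(i)})-(\alpha_i,2\rho_\bullet+\gamma), \qquad (\alpha_j,\gamma) = -(\alpha_j,\alpha_i+\alpha_{\tau(i)}) \quad (j \in I_\bullet).
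  $$
  By the second identity, $n_j > 0$ whenever $a_{i,j} \neq 0$.

  Let $\tau(i) \neq i$.
  If $i$ has no neighbor in $I_\bullet \cup \{\tau(i)\}$, take $\varsigma_i = \varsigma_{\tau(i)} = 1$.
  Otherwise, $(\alpha_i,\wb\alpha_{\tau(i)}) < 0$ and $c_i > 0$, and we take $\varsigma_i = 1$ and $\varsigma_{\tau(i)} = (-1)^{\langle 2\rho_\bullet^\vee,\alpha_i \rangle}q^{c_i}$.

  Let $\tau(i) = i$.
  If $i$ is split, take $\varsigma_i = q_i^{-1}$.
  Otherwise, $i$ has a neighbor $j \in I_\bullet$, and $c_i \geq -2d_i-2(\alpha_i,\alpha_j) \geq 0$.
  So we can take $\varsigma_i = q^{c_i/2}$ once we know that $c_i$ is even.
  The two identities above give
  $$
  c_i = -2d_i+\tfrac{1}{2}(\gamma,\gamma+2\rho_\bullet) \equiv \sum_{\{j,k\} \subset I_\bullet,\ j \neq k} n_jn_k(\alpha_j,\alpha_k) \pmod 2.
  $$
  Join $j$ and $k$ when the corresponding summand is odd.
  The resulting graph is a forest, since $I_\bullet$ is of finite type.
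  Each vertex $j$ has even degree, since $(\alpha_j,\gamma)$ is even.
  Hence, the graph has no edges, and $c_i$ is even.
\end{proof}

\end{document}
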